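\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\odim}{odim}
\DeclareMathOperator{\MPH}{MPH}
\newcommand{\filt}{\operatorname{Filt}_K^n}
\newcommand{\MM}{\mathbb{M}_n^K}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of the fiber bundle theorem\\
for multiparameter persistent homology}
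\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harrington, Tillmann and Torras-P\'erez proved that multiparameter persistent
homology, viewed as a map on the filters of a finite simplicial complex, is
strongly stratified and is a trivial bundle with polyhedral fiber over every
stratum of its image. We give a short, self-contained proof. Each fiber is a
closed union of cells of an explicit hyperplane arrangement, and the topology of
the image is obtained from a compactness argument, with no comparison of the grids
of nearby modules. We also reprove their bound on the dimension of a fiber in terms
of Betti tables, and confirm their conjecture comparing the Betti tables with the
size of the minimal grid.
\end{abstract}

\tableofcontents

\section*{Introduction}

Persistent homology summarises a filtered space by the homology of its stages and
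the maps between them. When there are several filtration parameters, the summary is
a multiparameter persistence module \cite{CZ}. Many inputs can share one summary,
and the fibers of the persistence map describe exactly which ones do.

For real-valued filters on a fixed finite simplicial complex, Leygonie and Tillmann
\cite{LT} showed that these fibers are polyhedral complexes and that they form
trivial bundles over the strata of the image. Harrington, Tillmann and
Torras-P\'erez \cite{HTT} extended this to any number of parameters. Barcodes are
then unavailable, and most of the work in \cite{HTT} goes into understanding the
interleaving distance near a given module. A Key Lemma compares the minimal grids
of two nearby modules \cite[Section~1.3]{HTT}. The action of reparametrisations on
modules is shown to be continuous \cite[Section~3.3]{HTT}, and two further lemmas
build reparametrisations out of interleavings \cite[Section~3.5]{HTT}. The axioms
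of a polyhedral complex are finally checked by appeal to \cite{LT}.

In this paper we prove the same theorem without any of these steps. All we need to
know about the interleaving distance is that it separates points and that it makes
the persistence map continuous.

\vspace{6pt}
\noindent
{\bf Content and results.}
Let $\filt$ be the space of monotone maps from a finite simplicial complex $K$ to
the cube $[0,1]^n$, and let
\[
  \MPH\colon \filt\longrightarrow\MM
\]
send a filter to the isomorphism class of its sublevel set homology. Here $\MM$ is
the image, with the interleaving distance. The group $\A$ of coordinatewise
increasing homeomorphisms of the cube acts on both spaces. We prove that its orbits
stratify them and that $\MPH$ is strongly stratified (Theorem~\ref{thm:strat}). We
then prove the main theorem of \cite{HTT} in full (Theorem~\ref{thm:main}): over
each stratum, $\MPH$ is a trivial bundle whose fiber is a polyhedral complex made
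of products of simplices.

The algebraic input is that the effect of a reparametrisation on a module $M$
depends only on its values on the minimal grid $G$ of $M$
(Lemma~\ref{lem:action}). Two observations do the rest.

First, the stabiliser of $[M]$ in $\A$ consists of the maps that fix $G$ pointwise.
Its orbits on filters are the cells of the hyperplane arrangement
\[
  f_j(\sigma)=f_j(\tau),\qquad f_j(\sigma)=c\quad(c\in G_j\cup\{0,1\}).
\]
The fiber over $[M]$ is closed and invariant under the stabiliser, so it is a
subcomplex of this arrangement.

Second, moving the points of $G$, with collisions allowed, defines a map from a
\emph{compact} product of simplices to $\MM$. It is continuous because it lifts to
filters. It maps the interior bijectively to the orbit of $[M]$, and the boundary
to modules with fewer interior grid values. By compactness it is therefore a
homeomorphism on the interior, and its image is the closure of the orbit
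(Proposition~\ref{prop:chart}). This replaces the Key Lemma and its consequences.

We also give a direct proof of the bound
\[
  \dim\MPH^{-1}([M])\le\frac n2\bigl(|K|-\cL(M)\bigr)
\]
of \cite{HTT}, in which $\cL(M)$ is computed from the Betti tables of $M$
(Proposition~\ref{prop:bound}). The same computation yields the inequality
$|G_j|\le\cL(M)$ conjectured at the end of \cite[Section~5]{HTT}
(Proposition~\ref{prop:conj}). The last section illustrates the proof on an edge.

\vspace{6pt}
\noindent
{\bf Related work and outlook.}
The framework is that of \cite{LT,HTT}. We take from those papers the action and
its equivariance, the statement of Lemma~\ref{lem:action}(i)--(ii), the piecewise
linear trivialisation, and the Euler characteristic count in the dimension bound.
All of these are proved again here. Both papers also show that the image has the
quotient topology, and \cite{HTT} deduces this from compactness after constructing
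the stratification. Our change is to use compactness to construct it.

For $n=1$, Leygonie and Henselman-Petrusek \cite{LH} describe each polyhedron of a
fiber by applying to one filter all monotone maps that fix the endpoints of the
barcode. This is close to our first observation. Cells of multiparameter filters
appear in \cite{SSLCO}. Our definition of the minimal grid imitates the homological
critical values of \cite{CEH}; compare the Betti grid of \cite{Vipond}.
Lemma~\ref{lem:count}(ii) is due to Guidolin and Landi \cite{GL}, and our proof is
a shortened variant of their spectral sequence argument. Beyond elementary topology
and convexity, we quote only the Koszul description of Betti tables and the
spectral sequences of a double complex, and only in Section~\ref{sec:dim}.

The interleaving lemmas of \cite{HTT} also apply to modules outside $\MM$. We do
not recover that information, which plays no part in the theorem. On the other
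hand, our proof of Theorem~\ref{thm:main} uses only that homology is a functor. It
therefore applies equally to a single homological degree or to integer
coefficients.

\section{Multiparameter persistent homology}

We first set up the map $\MPH$ and check that it is continuous with Hausdorff
image. We then attach to each module in the image the values at which it changes.

\subsection{The MPH map}

Fix a field $\Bbbk$, an integer $n\ge1$ and a non-empty finite simplicial complex
$K$ with $|K|$ simplices. Put $I=[0,1]$. We give $\R^n$ the product order, write
$e_1,\dots,e_n$ for its standard basis, and set
$\vec\epsilon=(\epsilon,\dots,\epsilon)$.

\begin{defn}[filters and their modules]
A \emph{filter} is a map $f=(f_1,\dots,f_n)\colon K\to I^n$ with
$f(\tau)\le f(\sigma)$ whenever $\tau\subseteq\sigma$. Filters form a compact
subset $\filt\subset\R^{n|K|}$, which we equip with the sup-norm distance. For
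$t\in\R^n$ let
\[
  K(f)_t=\{\sigma\in K\mid f(\sigma)\le t\},\qquad H(f)_t=H_*(K(f)_t;\Bbbk).
\]
Then $M=H(f)$ is a functor from $(\R^n,\le)$ to graded vector spaces, called the
\emph{module} of $f$. We write $M_{r,s}\colon M_r\to M_s$ for its structure maps,
$M^q$ for its part of degree $q$, and $[M]$ for its isomorphism class. Finally,
$\MPH(f)=[H(f)]$ and $\MM=\MPH(\filt)$.
\end{defn}

An \emph{$\epsilon$-interleaving} of $M$ and $N$ consists of degree-preserving maps
$\gamma_t\colon M_t\to N_{t+\vec\epsilon}$ and
$\kappa_t\colon N_t\to M_{t+\vec\epsilon}$, natural in $t$, such that
$\kappa_{t+\vec\epsilon}\gamma_t=M_{t,t+2\vec\epsilon}$ and
$\gamma_{t+\vec\epsilon}\kappa_t=N_{t,t+2\vec\epsilon}$. The \emph{interleaving
distance} $d_I(M,N)$ is the infimum of the $\epsilon\ge0$ for which one exists. It
equals $\max_q d_I(M^q,N^q)$. The next lemma is a special case of results of
Lesnick \cite{Lesnick}.

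\begin{lem}\label{lem:metric}
The distance $d_I$ is a metric on $\MM$, and $\MPH$ is $1$-Lipschitz.
\end{lem}

\begin{proof}
If $\|f-g\|_\infty\le\epsilon$, the inclusions
$K(f)_t\subseteq K(g)_{t+\vec\epsilon}$ and $K(g)_t\subseteq K(f)_{t+\vec\epsilon}$
induce an $\epsilon$-interleaving. Composing interleavings gives the triangle
inequality.

Suppose that $M=H(f)$ and $N=H(g)$ are at distance $0$. Let
$V_j=\{-1\}\cup\im f_j\cup\im g_j$ and $V=\prod_jV_j$. Take an
$\epsilon$-interleaving with $2\epsilon$ less than the distance between any two
points of any $V_j$. For $v\in V$, neither filtration changes between $v$ and
$v+2\vec\epsilon$. Hence $\gamma_v$ and $\kappa_v$ are mutually inverse, and
$M|_V\cong N|_V$. Both modules are recovered from these restrictions by rounding
each coordinate down to $V_j$, with numbers below $-1$ sent to $-1$. So
$M\cong N$.
\end{proof}

\subsection{Minimal grids}

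\begin{defn}[minimal grid]
A number $x$ is \emph{$j$-regular} for $M$ if, for all small $\epsilon>0$, the map
$M_{r-\epsilon e_j,\,r}$ is invertible for every $r$ with $r_j=x$. Let
$G_j=G_j(M)$ be the set of numbers that are not $j$-regular, and let
$G=\prod_jG_j$. These sets depend only on $[M]$.
\end{defn}

For $M=H(f)$, the map in this definition does not depend on $\epsilon$ once
$(x-\epsilon,x)$ contains no value of $f_j$, because then
\begin{equation}\label{eq:step}
  K(f)_r\setminus K(f)_{r-\epsilon e_j}=\{\sigma\in K(f)_r\mid f_j(\sigma)=x\}.
\end{equation}

\begin{lem}\label{lem:grid}
Let $M=H(f)$.
\begin{enumerate}[label=(\roman*)]
\item $G_j\subseteq\im f_j$ for every $j$.
\item If $r\le s$ and $(r_j,s_j]\cap G_j=\varnothing$ for every $j$, then
$M_{r,s}$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:step}. For (ii), go from $r$ to $s$ in finitely
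many steps $r'\le s'$, each increasing a single coordinate $j$ across an open
interval $(r'_j,s'_j)$ that contains no value of $f_j$. Then
$K(f)_{r'}=K(f)_{s'-\epsilon e_j}$ for small $\epsilon$, and $s'_j$ is $j$-regular.
So each $M_{r',s'}$ is invertible.
\end{proof}

\begin{rem}
In \cite{HTT}, a \emph{grid for $M$} is a finite product $G'=\prod_jG'_j$ such that
$M$ is obtained from $M|_{G'}$ by rounding down to $G'$, and is zero where rounding
down is impossible. Numbers outside $G'_j$ are then $j$-regular, so
$G\subseteq G'$. Conversely, Lemma~\ref{lem:grid}(ii) shows that $G$ is a grid for
$M$: if $r_j<\min G_j$, then $M_r\cong M_{r-ae_j}=0$ for large $a$. Thus $G$ is the
minimal grid in the sense of \cite{HTT}.
\end{rem}

\section{Equivariance and stabilisers}

In this section reparametrisations of the cube act on filters and on modules, and
we determine which of them fix a given module.

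Let $\Abar$ be the monoid of maps $\phi=\phi_1\times\dots\times\phi_n$ in which
each $\phi_j\colon I\to I$ is non-decreasing and surjective. Let $\A\subset\Abar$
be the group of those that are bijective. Each $\phi_j$ is continuous and fixes $0$
and $1$, and we extend it to $\R$ by the identity.

\begin{rem}
The group $\A$ is the identity component $\operatorname{Aut}_0(I^n,\le)$ of the
group of order automorphisms of the cube, as shown in \cite[Section~3.1]{HTT} by an
argument credited there to Kearnes. Indeed, the axes consist of the points whose
down-sets are chains, so an order automorphism permutes the axes. It also preserves
joins, so it is an element of $\A$ followed by a permutation of the coordinates.
This permutation is locally constant, and $\A$ is convex.
\end{rem}

For $\phi\in\Abar$ put $\phi_j^*(t)=\max\phi_j^{-1}(t)$ and
$\phi^*=\phi_1^*\times\dots\times\phi_n^*$. Then
\begin{equation}\label{eq:adj}
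  \phi_j(x)\le t\iff x\le\phi_j^*(t).
\end{equation}
Define $\phi.M=M\circ\phi^*$, an operation which respects isomorphisms. By
\eqref{eq:adj} we have $K(\phi\circ f)_t=K(f)_{\phi^*(t)}$, and therefore
\begin{equation}\label{eq:equiv}
  \MPH(\phi\circ f)=\phi.\MPH(f).
\end{equation}
So $\Abar$ acts on $\filt$ and on $\MM$, and $\MPH$ is equivariant.

\begin{lem}\label{lem:action}
Let $[M]\in\MM$ have minimal grid $G$, and let $\phi,\psi\in\Abar$.
\begin{enumerate}[label=(\roman*)]
\item If $\phi_j=\psi_j$ on $G_j$ for every $j$, then $\phi.M\cong\psi.M$.
\item $G_j(\phi.M)\subseteq\phi_j(G_j)$, with equality if $\phi\in\A$.
\item An element $\phi\in\A$ fixes $[M]$ if and only if each $\phi_j$ fixes $G_j$
pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $c\in G_j$, the conditions $c\le\phi_j^*(t)$ and $c\le\psi_j^*(t)$ are
equivalent by \eqref{eq:adj}. Let $\theta$ be the coordinatewise minimum of
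$\phi^*$ and $\psi^*$. By Lemma~\ref{lem:grid}(ii), the structure maps of $M$ give
natural isomorphisms
$M\circ\phi^*\leftarrow M\circ\theta\rightarrow M\circ\psi^*$.

(ii) If $x\notin\phi_j(G_j)$, then $(x-\epsilon,x]$ misses $\phi_j(G_j)$ for small
$\epsilon$. By \eqref{eq:adj}, the interval $(\phi_j^*(x-\epsilon),\phi_j^*(x)]$
misses $G_j$. So $x$ is $j$-regular for $\phi.M$, by Lemma~\ref{lem:grid}(ii). For
$\phi\in\A$, the same inclusion for $\phi^{-1}$ and $\phi.M$ gives equality.

(iii) If $\phi$ fixes $[M]$, then by (ii) $\phi_j$ restricts to an increasing
bijection of the finite set $G_j$, which must be the identity. The converse is (i).
\end{proof}

\section{Stratifications of the space of filters and of its image}

We now show that the $\A$-orbits stratify both spaces. For filters this follows
from a hyperplane arrangement, and for modules from compactness. We write
\[
  \Delta^k=\{0\le y_1\le\dots\le y_k\le1\}\subset\R^k,
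\]
and $\mathring\Delta^k$ for the open simplex given by the strict inequalities. Both
are a point when $k=0$.

\begin{defn}[stratification]
A \emph{stratification} of a space $X$ is an exhaustion by closed subsets
$\varnothing=X_{-1}\subseteq X_0\subseteq X_1\subseteq\cdots$ in which each
$X_i\setminus X_{i-1}$ is a topological $i$-manifold. The path components of these
manifolds are the \emph{strata}. A continuous map $X\to Y$ of stratified spaces is
\emph{strongly stratified} if it sends $X_i$ into $Y_i$ and each stratum onto a
stratum.
\end{defn}

\subsection{Cells of filters}

A \emph{polyhedron} is a bounded intersection of finitely many closed half-spaces.
A \emph{polyhedral complex} is a finite family of polyhedra, closed under taking
faces, any two of which meet in a common face. We count the empty set as a member
of every complex. The \emph{support} of a complex is the union of its members.

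Let $C=(C_1,\dots,C_n)$, where each $C_j$ is finite and
$\{0,1\}\subseteq C_j\subset I$. A \emph{gap} of $C_j$ is a component of
$I\setminus C_j$. Let $\A_C$ be the group of $\phi\in\A$ such that each $\phi_j$
fixes $C_j$ pointwise.

\begin{defn}[cells]
Two points of $\R^{n|K|}$ lie in the same \emph{$C$-cell} if they give the same
sign ($+$, $-$ or $0$) to each of the affine functions
\[
  f\mapsto f_j(\sigma)-f_j(\tau),\qquad f\mapsto f_j(\sigma)-c
  \qquad(1\le j\le n,\ \ \sigma,\tau\in K,\ \ c\in C_j).
\]
\end{defn}

There are finitely many $C$-cells. The space $\filt$ is a union of them, since it
is defined by weak inequalities on these functions.

\begin{lem}\label{lem:cells}
Let $f\in\filt$, and let $P$ be its $C$-cell.
\begin{enumerate}[label=(\roman*)]
\item $P$ is the $\A_C$-orbit of $f$.
\item $\overline P$ is a polyhedron with relative interior $P$, and it is affinely
isomorphic to
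\[
  \prod_{j=1}^n\ \prod_{J\text{ a gap of }C_j}\Delta^{|J\cap\,\im f_j|}.
\]
\item If $X\subseteq\filt$ is a closed union of $C$-cells, then the closures of
these cells form a polyhedral complex with support $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Elements of $\A_C$ preserve all the signs. Conversely, if $g\in P$, then
$f_j(\sigma)\mapsto g_j(\sigma)$, $c\mapsto c$ is a well-defined, strictly
increasing map on $\im f_j\cup C_j$. Extending it by linear interpolation, for each
$j$, gives $\phi\in\A_C$ with $\phi\circ f=g$.

(ii) A point of $P$ is specified by choosing, for each $j$ and each gap $J$ of
$C_j$, an arbitrary strictly increasing list of $|J\cap\im f_j|$ numbers in $J$.
After rescaling each gap to $(0,1)$, this is an injective affine parametrisation of
$P$ by a product of open simplices. Now take closures.

(iii) This holds for every hyperplane arrangement. The closure of a cell is
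obtained by weakening its strict inequalities. A non-empty face is obtained by
turning some of them into equalities, so it is the closure of another cell. That
cell lies in $X$ because $X$ is closed. Finally, the intersection of two closed
cells is cut out of either one by the vanishing of the functions on which their
signs differ, so it is a face of both.
\end{proof}

Taking $C_j=\{0,1\}$ for all $j$, we see that $\A$ has finitely many orbits on
$\filt$. The orbit of $f$ is a product of open simplices, of dimension
\[
  \odim(f)=\sum_j|\im f_j\cap(0,1)|,
\]
and its boundary is a union of orbits of smaller dimension.

\subsection{Orbits of modules}\label{sec:chart}

Fix $[M]\in\MM$ with orbit $\cT=\A.[M]$, and write
$G_j\cap(0,1)=\{x^j_1<\dots<x^j_{k_j}\}$. The number $\odim(M)=\sum_jk_j$ is
constant on $\cT$, by Lemma~\ref{lem:action}(ii). Put
\[
  D=\prod_j\Delta^{k_j},\qquad \mathring D=\prod_j\mathring\Delta^{k_j}.
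\]
For $y=(y^j_i)\in D$, let $\psi_y\in\Abar$ be the map whose $j$-th component fixes
$0$ and $1$, sends $x^j_i$ to $y^j_i$, and is affine in between. The point
$\psi_y(t)$ is continuous in $(y,t)$. For $y\in\mathring D$ we have $\psi_y\in\A$,
and $\psi_y^{-1}(t)$ is continuous in $(y,t)$ as well. Define
\[
  \nu\colon D\to\MM,\qquad \nu(y)=\psi_y.[M].
\]

\begin{prop}\label{prop:chart}
The map $\nu$ restricts to a homeomorphism $\mathring D\to\cT$. Moreover
$\overline\cT=\nu(D)=\Abar.[M]$, and every $[N]\in\overline\cT\setminus\cT$
satisfies $\odim(N)<\odim(M)$.
\end{prop}

\begin{proof}
Choose $f$ with $\MPH(f)=[M]$. Then $\nu(y)=\MPH(\psi_y\circ f)$, so $\nu$ is
continuous by Lemma~\ref{lem:metric}. As $D$ is compact and $\MM$ is Hausdorff,
$\nu$ is a closed map.

For $\phi\in\Abar$, Lemma~\ref{lem:action}(i) gives $\phi.[M]=\nu(y)$ with
$y^j_i=\phi_j(x^j_i)$. Hence $\nu(D)=\Abar.[M]$ and $\nu(\mathring D)=\cT$. By
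Lemma~\ref{lem:action}(ii),
\[
  G_j(\nu(y))\cap(0,1)\subseteq\{y^j_1,\dots,y^j_{k_j}\}\cap(0,1),
\]
with equality for $y\in\mathring D$. So $\nu$ is injective on $\mathring D$. If
$y\notin\mathring D$, the right-hand side has fewer than $k_j$ elements for some
$j$. In that case $\odim(\nu(y))<\odim(M)$, and in particular $\nu(y)\notin\cT$.

It follows that $\nu(Z\cap\mathring D)=\nu(Z)\cap\cT$ for every closed
$Z\subseteq D$. Thus $\mathring D\to\cT$ is a closed continuous bijection, that is,
a homeomorphism. Finally, $\nu(D)$ is closed and $\mathring D$ is dense in $D$, so
$\overline\cT=\nu(D)$.
\end{proof}

\begin{thm}\label{thm:strat}
The spaces $\filt$ and $\MM$ have stratifications whose strata are the
$\A$-orbits, and $\MPH$ is strongly stratified.
\end{thm}

\begin{proof}
By \eqref{eq:equiv}, $\MPH$ maps each orbit onto an orbit, so $\MM$ also has
finitely many orbits. In either space, every orbit is homeomorphic to a product of
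open simplices of dimension $\odim$, and its closure adds only points of
lower-dimensional orbits. Let $X_i$ be the union of the orbits of dimension at most
$i$. It is the union of their closures, so it is closed. The finitely many
$i$-dimensional orbits are closed in $X_i\setminus X_{i-1}$. This space is
therefore their topological disjoint union, so it is an $i$-manifold with these
orbits as path components. Lastly, $\odim(\MPH(f))\le\odim(f)$ by
Lemma~\ref{lem:grid}(i).
\end{proof}

\section{The polyhedral structure of the fiber}

The main theorem now follows by applying Lemma~\ref{lem:cells} to the minimal grid.
Afterwards we bound the dimension of the cells that occur.

\subsection{The fiber bundle theorem}

\begin{thm}[{\cite[Theorem~5.3]{HTT}}]\label{thm:main}
Let $\cT$ be a stratum of $\MM$, let $[M]\in\cT$, and put $\F=\MPH^{-1}([M])$.
\begin{enumerate}[label=(\alph*)]
\item If a stratum $\cS$ of $\filt$ meets $\F$, then $\overline{\F\cap\cS}$ is a
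polyhedron of dimension $\dim\cS-\dim\cT$ with relative interior $\F\cap\cS$. It is
affinely isomorphic to a product of $\dim\cT+n$ closed simplices.
\item As $\cS$ ranges over the strata of $\filt$, the sets $\overline{\F\cap\cS}$
form a polyhedral complex with support $\F$.
\item There is a homeomorphism $\Psi\colon\cT\times\F\to\MPH^{-1}(\cT)$ with
$\MPH(\Psi([N],f))=[N]$. For each $[N]\in\cT$ and each stratum $\cS$, the map
$\Psi([N],-)$ restricts to an affine isomorphism from $\F\cap\cS$ to
$\MPH^{-1}([N])\cap\cS$, and likewise for their closures. In particular, all fibers
over $\cT$ are isomorphic polyhedral complexes.
\end{enumerate}
\end{thm}

\begin{proof}
We keep the notation of Section~\ref{sec:chart} and take $C_j=G_j\cup\{0,1\}$. Let
$f\in\F\cap\cS$, so that $\cS$ is the $\A$-orbit of $f$. For $\phi\in\A$, the
filter $\phi\circ f$ lies in $\F$ exactly when $\phi$ fixes $[M]$. By
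Lemma~\ref{lem:action}(iii), this means $\phi\in\A_C$. Hence, by
Lemma~\ref{lem:cells}(i),
\begin{equation}\label{eq:key}
  \F\cap\cS\ \text{ is the $C$-cell of }f.
\end{equation}

(a) Apply Lemma~\ref{lem:cells}(ii). There are $\sum_j(k_j+1)=\dim\cT+n$ gaps.
Since $G_j\subseteq\im f_j$, the cell has dimension
\begin{equation}\label{eq:dim}
  \sum_j|\im f_j\setminus C_j|=\odim(f)-\odim(M)=\dim\cS-\dim\cT.
\end{equation}

(b) The fiber $\F$ is closed by Lemma~\ref{lem:metric}, and it is a union of
$C$-cells by \eqref{eq:key}. Apply Lemma~\ref{lem:cells}(iii).

(c) For $[N]\in\cT$, let $y\in\mathring D$ be the point with $\nu(y)=[N]$. It
depends continuously on $[N]$ by Proposition~\ref{prop:chart}. Set
\[
  \Psi([N],f)=\psi_y\circ f .
\]
By \eqref{eq:equiv}, composition with $\psi_y$ is a bijection from $\F$ to
$\MPH^{-1}([N])$. So $\Psi$ is a continuous bijection over $\cT$. Its inverse sends
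$g$ to $(\MPH(g),\psi_y^{-1}\circ g)$, where $\nu(y)=\MPH(g)$, and is also
continuous. Composition with $\psi_y$ preserves each stratum $\cS$, because
$\psi_y\in\A$. On a closed $C$-cell, each coordinate $f_j(\sigma)$ stays in the
closure of a single gap of $C_j$, where the $j$-th component of $\psi_y$ is affine.
Thus $\Psi([N],-)$ is affine and injective on each closed cell, as required.
\end{proof}

\subsection{The dimension of the fiber}\label{sec:dim}

The free module $F_r$ has value $\Bbbk$ at grades $t\ge r$, with identity maps, and
is zero elsewhere. The \emph{Betti table} $\xi^q_p(u)$ of $M=H(f)$ counts the
summands $F_u$ in the $p$-th term of a minimal free resolution of $M^q$. It is zero
for $q<0$. Following \cite{HTT}, put
\[
  b_q(u)=\max\Bigl\{0,\ \xi_0^q(u)+\xi_1^{q-1}(u)
         -\sum_{p=1}^{n-1}\xi_{p+1}^{q-p}(u)\Bigr\},
  \qquad
  \cL(M)=\sum_{u\in G}\ \sum_{q=0}^{\dim K}b_q(u).
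\]

Fix $u\in\R^n$ and a small $\epsilon>0$. The \emph{Koszul complex} at $u$ of a
functor $V$ from $(\R^n,\le)$ to vector spaces has terms
\[
  \KK_p(V)=\bigoplus_{\alpha\subseteq\{1,\dots,n\},\ |\alpha|=p}
           V_{u-\epsilon e_\alpha},
  \qquad e_\alpha=\sum_{j\in\alpha}e_j,
\]
and its differentials are alternating sums of structure maps. We use the standard
formula
\[
  \xi^q_p(u)=\dim H_p(\KK(M^q)).
\]
See \cite[Chapter~1]{MS} or \cite[Section~3]{GL} for integer grades. Our case
reduces to that one by numbering the values of each $f_j$ consecutively.

If, for some $j$, all the structure maps in direction $j$ that occur in $\KK(V)$
are invertible, then $\KK(V)$ is the cone of an isomorphism and hence acyclic. This
has two consequences. The Betti tables of $M$ vanish outside $G$. Also, $\KK(F_r)$
is acyclic for $r\ne u$, whereas $\KK(F_u)$ is $\Bbbk$ in degree $0$.

\begin{lem}\label{lem:count}
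Let $M=H(f)$.
\begin{enumerate}[label=(\roman*)]
\item Each $x\in\im f_j\setminus G_j$ is the value of $f_j$ on at least two
simplices.
\item The number $c_q(u)$ of $q$-simplices $\sigma$ with $f(\sigma)=u$ is at least
$b_q(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $r$ have $r_j=x$ and all other coordinates equal to $1$. By
\eqref{eq:step}, the complexes $K(f)_r$ and $K(f)_{r-\epsilon e_j}$ differ exactly
by the simplices in $f_j^{-1}(x)$. They have isomorphic homology, hence equal Euler
characteristic, so they cannot differ by a single simplex.

(ii) The simplicial $q$-chains of $K(f)$ form the free module
$\mathrm{Ch}_q=\bigoplus_{\dim\sigma=q}F_{f(\sigma)}$. Consider the two spectral
sequences of the double complex $\KK_p(\mathrm{Ch}_q)$ \cite[Section~5.6]{Weibel}.
Taking Koszul homology first leaves only the column $p=0$, with dimension $c_q(u)$
in degree $q$. So the total homology in degree $q$ has dimension at most $c_q(u)$.

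Taking simplicial homology first gives $\dim E^2_{p,q}=\xi^q_p(u)$. From the second
page on, no differential leaves the positions $(0,q)$ and $(1,q-1)$. Those that
arrive there start at the positions $(p+1,q-p)$ with $1\le p\le n-1$. The ranks of
all differentials leaving one position add up to at most its dimension on the
second page. Therefore
\[
  c_q(u)\ge\dim E^\infty_{0,q}+\dim E^\infty_{1,q-1}
  \ge\xi_0^q(u)+\xi_1^{q-1}(u)-\sum_{p=1}^{n-1}\xi_{p+1}^{q-p}(u).\qedhere
\]
\end{proof}

\begin{prop}[{\cite[Proposition~5.9]{HTT}}]\label{prop:bound}
Every $[M]\in\MM$ satisfies
\[
  \dim\MPH^{-1}([M])\le\frac n2\bigl(|K|-\cL(M)\bigr).
\]
\end{prop}

\begin{proof}
Let $f$ lie in the fiber. By Lemma~\ref{lem:count}(ii), at least $\cL(M)$ simplices
satisfy $f(\sigma)\in G$. So for each $j$, at most $|K|-\cL(M)$ simplices satisfy
$f_j(\sigma)\notin G_j$. Lemma~\ref{lem:count}(i) then gives
$|\im f_j\setminus G_j|\le\frac12(|K|-\cL(M))$. Sum over $j$ and use
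\eqref{eq:dim}.
\end{proof}

In \cite{HTT} it is asked whether this always improves on the cruder bound
$n|K|-\sum_j|G_j|$, and the following inequality is conjectured.

\begin{prop}\label{prop:conj}
For every $[M]\in\MM$ and every $j$, we have $|G_j|\le\cL(M)$. Hence the bound in
Proposition~\ref{prop:bound} is at most $\frac12\bigl(n|K|-\sum_j|G_j|\bigr)$.
\end{prop}

\begin{proof}
Let $M=H(f)$ and $x\in G_j$. Call $r\in\R^n$ a \emph{witness} if $r_j=x$ and
$M_{r-\epsilon e_j,\,r}$ is not invertible. Witnesses exist by the definition of
$G_j$. A witness $r$ has $K(f)_r\neq\varnothing$, so it can be rounded down to the
finite set $\prod_i\im f_i$. This changes neither of the two complexes involved, so
the result is again a witness. Hence there is a minimal witness $u$.

In the Koszul complex of $M^q$ at $u$, the summands with $\alpha=\{j\}$ and
$\alpha=\varnothing$ form a subcomplex $M^q_{u-\epsilon e_j}\to M^q_u$. By the
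minimality of $u$, all remaining maps in direction $j$ are invertible. The quotient
complex is thus the cone of an isomorphism. So $\xi^q_p(u)=0$ for all $q$ and all
$p\ge2$, while $\xi^q_0(u)$ and $\xi^q_1(u)$ are the dimensions of the cokernel and
kernel of $M^q_{u-\epsilon e_j,\,u}$.

As $u$ is a witness, it follows that $b_q(u)=\xi_0^q(u)+\xi_1^{q-1}(u)>0$ for some
$q\ge0$. This forces $u\in G$, and also $q\le\dim K$ by Lemma~\ref{lem:count}(ii).
So $u$ contributes at least $1$ to $\cL(M)$. Different values of $x$ give different
points $u$, which proves the inequality. Summing it over $j$ gives the last
assertion.
\end{proof}

\section{An example: two parameters on an edge}

We revisit a fiber from \cite[Section~6]{HTT}. Let $K$ be an edge $\sigma$ with
vertices $a$ and $b$, let $n=2$, and let $M$ be $F_g$ in degree $0$, with
$g\in(0,1)^2$. Then $G_j=\{g_j\}$, and the stratum of $[M]$ is an open square.

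A filter lies in the fiber exactly when $K(f)_t$ is non-empty and connected for
$t\ge g$, and empty otherwise. This means that one vertex has value $g$, while the
other vertex and the edge share a value $w\ge g$. The fiber therefore consists of
two copies of $[g_1,1]\times[g_2,1]$, joined at the constant filter $w=g$.

Here $C_j=\{0,g_j,1\}$, so there are four gaps. Each rectangle is a closed $C$-cell
$\Delta^0\times\Delta^1\times\Delta^0\times\Delta^1$, and $\Psi$ rescales the
rectangles as $g$ moves. Finally $\cL(M)=1=|G_j|$ and the fiber has dimension $2$,
so Propositions~\ref{prop:bound} and~\ref{prop:conj} both hold with equality.

\end{document}
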